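\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Almost sure decay rates for Brownian\\ and fractional Brownian signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The high levels of the signature of a smooth path reveal its length. For Brownian motion, Boedihardjo and Geng showed that the upper limit of the normalised levels is a constant multiple of the elapsed time. We prove that the upper limit is a limit, and that the same law governs fractional Brownian motion. In dimension $d\ge2$ and for every Hurst index $H\in(1/4,1)$, the quantity $(\Gamma(nH+1)\norm{\X^{(n)}_{s,t}})^{1/(nH)}$ converges almost surely, at a polynomial rate, to $\kappa(t-s)$, where $\kappa\in(0,\infty)$ is deterministic. For Brownian motion and the Euclidean projective norm, we show that $\kappa\sim\pi^{-1}d\log d$ as $d\to\infty$; the earlier bounds were $(d-1)/2$ and $d^2$. Both results come from one estimate: the logarithm of the norm of the signature is additive in time, up to a polylogarithmic error.

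\medskip\noindent\textbf{Keywords.} signatures, tail asymptotics, fractional Brownian motion, Lyapunov exponents, anti-concentration, L\'evy area.
\end{abstract}

\section{Introduction}

Iterated integrals, studied by \citet{Chen}, encode a path in a single tensor series, its signature. They are the building blocks of rough path theory \citep{Lyons} and determine the path up to tree-like equivalence \citep{HL,BGLY}. Computations with the full series, such as the signature expansions analysed by \citet{ABPR}, depend on the factorial decay of its levels.

Upper bounds on this decay are classical. Lower bounds are harder, because a high level is an integral with a great deal of cancellation. They are also more informative, since the exact rate is expected to measure an intrinsic length of the path. This paper determines that rate for Brownian and fractional Brownian paths.

\subsection{Problem formulation}\label{sec:problem}

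Let $X$ be a fractional Brownian motion in $\R^d$, $d\ge2$, with independent components and Hurst index $H\in(1/4,1)$. Write $\X^{(n)}_{s,t}\in(\R^d)^{\otimes n}$ for the $n$-th level of its signature over $[s,t]$, and set
\begin{equation}\label{eq:Ln}
 L_n(s,t):=\Big(\Gamma(nH+1)\,\norm{\X^{(n)}_{s,t}}\Big)^{1/(nH)}.
\end{equation}
The extension theorem of \citet{Lyons} gives a decay of order $(n!)^{-\alpha}$ for every $\alpha<H$, while the shuffle identity only gives a lower bound of order $(n!)^{-1}$. We address three questions.
\begin{enumerate}[itemsep=0em]
 \item Is $(n!)^{-H}$ the true order, that is, is $\limsup_nL_n(s,t)$ finite and positive?
 \item Does $L_n(s,t)$ converge, and to what?
 \item How large is the limit in the Brownian case?
\end{enumerate}

\subsection{The classical benchmark}

For a $C^1$ path run at unit speed, the analogue of \eqref{eq:Ln} with $H=1$ recovers the length, when tensors carry the projective norm \citep{HL,LX}. The closest result to ours is the Brownian theorem of \citet{BG}. For $H=1/2$, there is a constant $\kappa$ such that, almost surely,
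\begin{equation}\label{eq:BG}
 \limsup_{n\to\infty}L_n(s,t)=\kappa\,(t-s)\quad\text{for all }s<t,\qquad \frac{d-1}2\le\kappa\le d^2,
\end{equation}
where the bounds concern the projective norms built on the Euclidean or the $\ell^1$ norm. This answers the first question for $H=1/2$. It leaves open the existence of the limit, the order of $\kappa$ in $d$, and the case $H\ne1/2$. We are not aware of a later solution to any of these.

The lower bound in \eqref{eq:BG} is obtained by developing the path onto hyperbolic space and applying It\^o's formula. This method meets two obstacles. It\^o calculus is unavailable for $H\neq1/2$. Moreover, a fixed development sees only part of the norm: if $\dd Y=\sum_iM_iY\circ\dd B^i$ with matrices of operator norm at most one, then $\E|Y_t|^2\le e^{2dt}|Y_0|^2$, so no such development gives a lower bound larger than $d$.

\subsection{Contributions}

We study $f(s,t):=\log\sum_n\norm{\X^{(n)}_{s,t}}$, which is subadditive by Chen's identity. The results hold for all the usual tensor norms (Definition~\ref{def:norms}).
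\begin{itemize}
 \item \textbf{Almost additivity.} The defect $f(s,u)+f(u,t)-f(s,t)$ is at most of order $\log^4(d(2+t-s))$ in $L^2$ (Theorem~\ref{th:additive}). Any growth of $\E f(0,T)$ faster than this error is therefore linear. Since the increment of the path alone gives $\E f(0,T)\gtrsim T^H$, the growth rate $\kappa$ is positive (Corollary~\ref{cor:kappa}).
 \item \textbf{Tail asymptotics.} Almost surely, $L_n(s,t)=\kappa(t-s)+O(n^{-\gamma})$ for some $\gamma>0$, simultaneously for all $s<t$ with $X_s\ne X_t$. For the remaining pairs, the same holds along the non-zero levels (Theorem~\ref{th:tail}).
 \item \textbf{The Brownian constant.} As $d\to\infty$, $\kappa\sim\pi^{-1}d\log d$ for the Euclidean projective norm, $\kappa\sim d/2$ for the Hilbert--Schmidt norm, and $\kappa$ is of order $d^2$ for the $\ell^1$ norm (Theorem~\ref{th:constant}).
\end{itemize}

Our argument has parallels with the method of \citet[Sections~5.1 and~5.2]{ABPR}. They use Chen's identity to isolate one short step, carrying independent randomness, between a left and a right factor, and they use factorial decay to truncate infinite linear functionals. We use the same two devices to obtain a lower bound. With the outer factors $a$ and $b$ frozen, a linear functional of the whole signature becomes an infinite expansion in the short step, and its truncation is a Gaussian polynomial of low degree. Such a polynomial is rarely small, provided one of its coefficients is large. The new ingredient supplies this coefficient: inserting a suitable short word between $a$ and $b$ removes the cancellation in their product (Lemma~\ref{lem:separation}).

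\subsection{Related literature}

\citet{CLN} deduce from the shuffle identity that $n!\norm{\X^{(n)}}$ is supermultiplicative, and use this to study the limit for paths of finite length. We borrow their inequality in Section~\ref{sec:levels}. \citet{BGS} treat the tail asymptotics of pure rough paths by means of Lie algebraic developments. The use of subadditivity to handle all intervals at once follows \citet{BG}.

A separate line of work concerns the \emph{expected} signature: its radius of convergence and the moment problem \citep{CL,BDMN,Zhao}, and its discretisation for Gaussian processes \citep{Huber}. Moments need not reflect the behaviour of a sample path. For instance, the coordinate $(X^1_1)^n/n!$ has $L^2$ norm of order $(n!)^{-1/2}$, up to geometric factors, for every $H$. For $H>1/2$ this is far larger than the almost sure size of the entire level.

Several general tools enter the proofs. Inserting a factor to prevent cancellation is familiar for products of matrices \citep{AMS}, although the finite-dimensional arguments do not apply here. The passage from approximate additivity to a limit goes back to \citet{dBE}, and the anti-concentration inequality is that of \citet{CW}.

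\subsection{Outline and notation}

Section~\ref{sec:framework} sets up the norms and the basic estimates. Section~\ref{sec:main} states the results, and Section~\ref{sec:applications} gives two applications. Almost additivity and the tail asymptotics are proved in Section~\ref{sec:proofs}, and the Brownian estimates in Section~\ref{sec:brownian}. The appendices contain one algebraic and two Gaussian lemmas.

\paragraph{Notation.} We write $\norm{\cdot}_{L^q}$ for moments, $|x|_q$ for the $\ell^q$ norm of the coordinates of a vector or tensor, and $\norm{\cdot}_\op$ for the Euclidean operator norm. Constants $C$ and $C_q$ may change from line to line. Except in Sections~\ref{sec:growth} and~\ref{sec:levels}, they depend only on $H$ and $q$, and not on $d$ or on the tensor norms.

\section{Framework}\label{sec:framework}

\subsection{Words and tensor series}

A word $w=w_1\cdots w_n$ over $\{1,\dots,d\}$ has length $|w|=n$ and defines the basis tensor $e_w=e_{w_1}\otimes\cdots\otimes e_{w_n}$, with coordinate functional $e_w^*$. A tensor series is a formal sum $a=\sum_{n\ge0}a^{(n)}$ with $a^{(n)}\in(\R^d)^{\otimes n}$. We denote the tensor product of series by juxtaposition, and set $\delta_\lambda a:=\sum_n\lambda^na^{(n)}$.

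\begin{definition}[Admissible norms]\label{def:norms}
A family of norms on the spaces $(\R^d)^{\otimes n}$, equal to the absolute value for $n=0$, is admissible if
\begin{enumerate}[label=(\roman*),itemsep=0em]
 \item $|x|_\infty\le\norm x\le|x|_1$ for $x\in\R^d$;
 \item $\norm{x\otimes y}\le\norm x\norm y$ for all tensors $x,y$, and the dual norms satisfy the same inequality;
 \item the norms are invariant under permutations of the tensor factors.
\end{enumerate}
\end{definition}

Examples are the norms $|\cdot|_q$, with $q=2$ giving the Hilbert--Schmidt norm, and the projective and injective norms built on $(\R^d,|\cdot|_q)$. For an admissible family, $\norm{x\otimes y}=\norm x\norm y$, and $e_w$ and $e_w^*$ have norm one. We fix such a family and set $\norm a:=\sum_n\norm{a^{(n)}}$. The series of finite norm form a Banach algebra.

\subsection{The signature and its perturbations}

For a continuous path $x$ of bounded variation, $S(x)_{s,t}$ denotes the solution at time $t$ of $\dd Y=Y\,\dd x$, $Y_s=1$. If $h$ is another such path, variation of constants gives
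\begin{equation}\label{eq:duhamel}
 S(x+h)_{s,t}=\sum_{k\ge0}\ \int_{s<r_1<\dots<r_k<t}S(x)_{s,r_1}\,\dd h_{r_1}\,S(x)_{r_1,r_2}\cdots\dd h_{r_k}\,S(x)_{r_k,t},
\end{equation}
a finite sum at each level.

As the mesh vanishes, the signatures of the piecewise linear interpolations of $X$ converge in probability, level by level and locally uniformly in $(s,t)$. The limit $\X$ does not depend on the partitions; see \citet{CQ} and \citet[Chapter~15]{FV}. For $H=1/2$ it is the Stratonovich signature. The series $\X_{s,t}$ is a function of the increments of $X$ in $[s,t]$, and it satisfies Chen's identity $\X_{s,t}=\X_{s,u}\X_{u,t}$. The law of $\X$ is invariant under time shifts, and $(\X_{cs,ct})_{s\le t}$ has the law of $(\delta_{c^H}\X_{s,t})_{s\le t}$.

By the shuffle identity, $\X^{(n)}\otimes\X^{(m)}$ is a sum of $\binom{n+m}{n}$ permuted copies of $\X^{(n+m)}$. Hence
\begin{equation}\label{eq:super}
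 (n+m)!\,\norm{\X^{(n+m)}_{s,t}}\ \ge\ n!\,\norm{\X^{(n)}_{s,t}}\cdot m!\,\norm{\X^{(m)}_{s,t}}.
\end{equation}
The levels of $\X^{-1}_{s,t}$ are those of $\X_{s,t}$ with the factors reversed, up to sign, so both series have the same norm. For $s\le u\le t$, set
\[
 f(s,t):=\log\norm{\X_{s,t}}\ge0,\qquad \Delta(s,u,t):=f(s,u)+f(u,t)-f(s,t).
\]
From $\X_{s,t}=\X_{s,u}\X_{u,t}$ and $\X_{s,u}=\X_{s,t}\X_{u,t}^{-1}$ we obtain
\begin{equation}\label{eq:crude}
 0\le\Delta(s,u,t)\le2f(u,t).
\end{equation}

\subsection{Moment estimates}

Fix $\alpha\in(1/4,H\wedge1/2)$. For a compact interval $I$, set $\Xi(I):=\sup_{[s,t]\subset I}\log\norm{\delta_e\X_{s,t}}$, where $e=\exp(1)$. This variable dominates $f$ on the subintervals of $I$.

\begin{proposition}[Factorial decay]\label{prop:decay}
There is a random variable $R$, with $\norm R_{L^q}\le C_qd$ for every $q\geq1$, such that
\begin{equation}\label{eq:decay}
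 \norm{\X^{(n)}_{s,t}}\le\frac{(R(t-s)^\alpha)^n}{\Gamma(n\alpha+1)},\qquad 0\le s\le t\le1,\ n\ge1.
\end{equation}
Moreover, $\norm{\Xi(I)}_{L^q}\le C_qd^4(1+|I|)$.
\end{proposition}

\begin{proof}
By the extension theorem \citep[Theorem~2.2.1]{Lyons}, \eqref{eq:decay} holds with
\begin{equation}\label{eq:R}
 R=C\max_{1\le n\le1/\alpha}\ \sup_{0\le s<t\le1}\frac{\norm{\X^{(n)}_{s,t}}^{1/n}}{(t-s)^\alpha},
\end{equation}
where $C$ depends only on $\alpha$. A coordinate of length $n\le3$ involves at most three components of $X$, and its $n\alpha$-H\"older norm has moments of all orders \citep[Chapter~15]{FV}. There are $d^n$ such coordinates, which gives the bound on $R$. Since
\begin{equation}\label{eq:ML}
 \sum_{n\ge0}\frac{r^n}{\Gamma(n\alpha+1)}\le C\exp(r^{1/\alpha}),\qquad r\ge0,
\end{equation}
we have $\Xi([0,1])\le C(1+R^4)$. Chen's identity and stationarity extend the bound to any $I$.
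\end{proof}

\section{Main results}\label{sec:main}

Throughout, $d\ge2$, $H\in(1/4,1)$, and the norms are admissible.

\subsection{Almost additivity}

\begin{theorem}[Almost additivity]\label{th:additive}
There is $C>0$, depending only on $H$, such that
\[
 \norm{\Delta(s,u,t)}_{L^2}\le C\log^4\big(d(2+t-s)\big),\qquad 0\le s\le u\le t.
\]
\end{theorem}

\begin{corollary}[The growth rate]\label{cor:kappa}
The limit $\kappa:=\lim_{T\to\infty}\E f(0,T)/T$ exists and belongs to $(0,\infty)$. Moreover,
\begin{equation}\label{eq:mean}
 0\le\E f(0,T)-\kappa T\le C\log^4\big(d(2+T)\big),\qquad T>0.
\end{equation}
\end{corollary}

\begin{proof}
The function $m(T):=\E f(0,T)$ is non-negative, subadditive and locally bounded. Hence $m(T)/T$ converges to its infimum $\kappa<\infty$. By stationarity,
\[
 m(T)-2^{-j}m(2^jT)=\sum_{i=0}^{j-1}2^{-i-1}\,\E\Delta(0,2^iT,2^{i+1}T).
\]
Theorem~\ref{th:additive} and $j\to\infty$ give \eqref{eq:mean}. Next, $\X_{0,T}$ has the coordinates $(X^1_T)^n/n!$, so $f(0,T)\ge|X^1_T|$ and $m(T)\ge\sqrt{2/\pi}\,T^H$. For large $T$ this exceeds the right-hand side of \eqref{eq:mean}, which forces $\kappa>0$.
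\end{proof}

\begin{remark}[Dimension one]
For $d=1$ we have $f(s,t)=|X_t-X_s|$. Then $\kappa=0$, and Theorem~\ref{th:additive} fails. The assumption $d\ge2$ enters through Lemma~\ref{lem:separation}.
\end{remark}

\subsection{Tail asymptotics}

Let $\mathcal N_{s,t}:=\{n\ge1:\X^{(n)}_{s,t}\ne0\}$. By \eqref{eq:super}, $\mathcal N_{s,t}$ contains every $n\ge1$ as soon as $X_s\ne X_t$.

\begin{theorem}[Tail asymptotics]\label{th:tail}
There is $\gamma>0$, depending only on $H$, such that the following holds almost surely. For all $0\le s<t$, the set $\mathcal N_{s,t}$ is infinite and
\[
 L_n(s,t)=\kappa\,(t-s)+O(n^{-\gamma}),\qquad n\to\infty,\ n\in\mathcal N_{s,t},
\]
where the implied constant may depend on $s$, $t$ and the sample. In particular, $\limsup_nL_n(s,t)=\kappa(t-s)$ for all $s<t$, and this is a limit whenever $X_s\ne X_t$.
\end{theorem}

For $H=1/2$, our $\kappa$ is thus the constant in \eqref{eq:BG}.

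\subsection{The Brownian constant}

\begin{theorem}[Dependence on the dimension]\label{th:constant}
Let $H=1/2$.
\begin{enumerate}[label=(\roman*),itemsep=0em]
 \item For the projective norms built on the Euclidean norm, $\kappa=(1+o(1))\,\pi^{-1}d\log d$ as $d\to\infty$.
 \item For the Hilbert--Schmidt norms, $|\kappa-d/2|\le\sqrt d/2+1$.
 \item For the norms $|\cdot|_1$, $(\frac1{32}+o(1))\,d^2\le\kappa\le(\frac12+o(1))\,d^2$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

In the Euclidean projective case, neither bound in \eqref{eq:BG} has the right order. The logarithm comes from the nuclear norm of the matrix of L\'evy areas.

\begin{remark}[What remains open]
We do not obtain a closed formula for $\kappa$ at fixed $d$, although \eqref{eq:mean} approximates it with a controlled error. The exponent $\gamma$ is not optimised. We also do not exclude that infinitely many levels vanish for some exceptional pairs with $X_s=X_t$.
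\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Recovering the Hurst index and the duration}

The signature is invariant under reparametrisation. Its high levels nevertheless determine both the roughness of a fractional Brownian path and the time it took.

\begin{corollary}[Identification]
Almost surely, for all $0\le s<t$ and with limits along $\mathcal N_{s,t}$,
\[
 H=-\lim_{n}\frac{\log\norm{\X^{(n)}_{s,t}}}{n\log n},\qquad t-s=\kappa^{-1}\lim_nL_n(s,t).
\]
Hence, for every $M$, the laws of $(\X^{(n)}_{0,t})_{n\ge M}$ for distinct pairs $(H,t)$ are mutually singular.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{th:tail} with Stirling's formula and $0<\kappa<\infty$.
\end{proof}

\subsection{Expansions with critical coefficients}

For Brownian expansions whose coefficients grow at the critical factorial rate, the moment method of \citet[Section~5.1]{ABPR} gives convergence on a short horizon. For words without a time letter, we obtain the exact horizon of absolute convergence.

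\begin{corollary}[Horizon of absolute convergence]
Let $r>0$, let $\kappa$ be the constant of the norms $|\cdot|_1$, and set $t_*:=\kappa^{-1}r^{-1/H}$. Almost surely, the series $\sum_w\Gamma(|w|H+1)\,r^{|w|}\,|e_w^*(\X_{0,t})|$ converges for all $t<t_*$ and diverges for all $t>t_*$.
\end{corollary}

\begin{proof}
The words of length $n$ contribute $(rL_n(0,t)^H)^n$, and the root test applies.
\end{proof}

\section{Proofs of almost additivity and of the tail asymptotics}\label{sec:proofs}

\subsection{Separating two series}

For a series $a$ of finite norm, write $a_*:=\max_n\norm{a^{(n)}}$. If $a^{(0)}=1$ and $\log\norm{\delta_ea}\le D$, then the levels $n>D$ have total norm at most $1\le a_*$. Therefore
\begin{equation}\label{eq:peak}
 a_*\le\norm a\le(D+2)\,a_*.
\end{equation}

\begin{lemma}[Separation by a word]\label{lem:separation}
Let $\ell\ge3$, and let $a,b$ be series with $a^{(0)}=b^{(0)}=1$ such that $\log\norm{\delta_ea}$ and $\log\norm{\delta_eb}$ are at most $2^{\ell-2}$. Then there are a word $w$ of length $\ell$ and a linear functional $\Phi$ of norm at most one such that
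\[
 \Phi(a\,e_w\,b)\ge4^{-\ell}\norm a\norm b.
\]
\end{lemma}

\begin{proof}
Choose levels $k,m$ and functionals $\phi,\psi$ of norm one with $\phi(a^{(k)})=a_*$ and $\psi(b^{(m)})=b_*$. For $|w|=\ell$, let $\Phi_w:=\phi\otimes e_w^*\otimes\psi$ on level $k+\ell+m$, and $\Phi_w:=0$ on the other levels. It has norm at most one, and
\[
 \sum_{|w|=\ell}\Phi_w(a\,e_w\,b)=\sum_{k'+m'=k+m}\ \sum_{|w|=\ell}\Phi_w\big(a^{(k')}\otimes e_w\otimes b^{(m')}\big).
\]
The term $k'=k$ equals $d^\ell a_*b_*$. For $k'\ne k$, Lemma~\ref{lem:trace} bounds the modulus of the whole inner sum by $\norm{a^{(k')}}\,b_*$, with no factor $d^\ell$. By \eqref{eq:peak}, $\norm a\le2^{\ell-1}a_*\le d^\ell a_*/2$, and likewise $\norm b\le2^{\ell-1}b_*$. The total is therefore at least $d^\ell a_*b_*/2$. Since there are $d^\ell$ words, one of them satisfies $\Phi_w(a\,e_w\,b)\ge a_*b_*/2\ge4^{-\ell}\norm a\norm b$.
\end{proof}

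\subsection{Almost additivity}

We use the inequality of \citet[Theorem~8]{CW}. If $P$ is a non-zero real polynomial of degree at most $K$ and $g$ is a standard Gaussian vector of any dimension, then, with an absolute constant $C$,
\begin{equation}\label{eq:CW}
 \Prob\big(|P(g)|\le\varepsilon\norm{P(g)}_{L^2}\big)\le CK\varepsilon^{1/K},\qquad\varepsilon>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:additive}]
Set
\[
 T:=2+t-s,\qquad\ell:=\max\big(\ell_0,\lceil10\log_2(dT)\rceil\big),\qquad\tau:=2^{-\ell^3},\qquad I:=[u,u+\tau].
\]
Here $\ell_0$ depends only on $H$ and is large enough for the numerical inequalities below. Note that $d\le2^\ell$. We call an event \emph{negligible} if its probability is at most $C(dT)^{-16}$. It suffices to show that $\Delta(s,u,t)\le3\ell^4$ outside a negligible event $E$. Indeed, by \eqref{eq:crude} and Proposition~\ref{prop:decay},
\[
 \norm{\Delta(s,u,t)\mathbf 1_E}_{L^2}\le2\norm{\Xi([s,t])}_{L^4}\,\Prob(E)^{1/4}\le C.
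\]

By Proposition~\ref{prop:decay}, stationarity and Markov's inequality, outside a negligible event,
\begin{equation}\label{eq:good}
 \Xi([s,t])\le2^{\ell-2},\qquad\sup_{[r,r']\subset I}\norm{\X_{r,r'}-1}\le\tau^{1/8}.
\end{equation}
For the second bound, the supremum is at most $CR\tau^\alpha$ when $R\tau^\alpha\le1/2$, so the failure probability is at most $Cd\tau^{1/8}$. If $t\le u+\tau$, then \eqref{eq:good} and \eqref{eq:crude} give $\Delta\le2$. We now assume $t>u+\tau$, and write
\[
 \X_{s,t}=a\,\X_{u,u+\tau}\,b,\qquad a:=\X_{s,u},\quad b:=\X_{u+\tau,t}.
\]

\emph{Step 1: independent randomness in the short step.}
Divide $I$ into $\ell$ consecutive intervals $I_1,\dots,I_\ell$ of equal length. By Lemma~\ref{lem:split}, we may assume that
\[
 X=X'+\tau h,\qquad h:=\sum_{j=1}^\ell\sum_{i=1}^dg_{j,i}\,\chi_j\,e_i.
\]
Here $\chi_j$ is a deterministic smooth non-decreasing function, equal to $0$ before $I_j$ and to $1$ after it, and $g=(g_{j,i})$ is a standard Gaussian vector independent of $X'$. The total variation of $h$ is at most $|g|_1$.

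Apply \eqref{eq:duhamel} to the piecewise linear interpolations of $X$ and $-\tau h$. The interpolations of $h$ converge to $h$ in total variation. Hence the signatures of the interpolations of $X'$ converge, level by level, to a limit $\X'$ which is a function of $X'$. In the limit, \eqref{eq:duhamel} expresses $\X'$ through $(\X,-\tau h)$, and $\X$ through $(\X',\tau h)$. Since $h$ is constant on each side of $I$, the series $a$ and $b$ are functions of $X'$.

Let $\Omega'$ be the $X'$-measurable event on which $a,b$ satisfy the assumption of Lemma~\ref{lem:separation} and
\begin{equation}\label{eq:goodprime}
 \sup_{[r,r']\subset I}\norm{\X'_{r,r'}-1}\le\tau^{1/9}.
\end{equation}
If \eqref{eq:good} holds and $\tau|g|_1\le\tau^{1/8}$, then \eqref{eq:duhamel} bounds this supremum by $(1+\tau^{1/8})\exp(2\tau^{1/8})-1\le\tau^{1/9}$. The complement of $\Omega'$ is therefore negligible.

\emph{Step 2: an expansion with one large coefficient.}
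Fix a realisation of $X'$ in $\Omega'$. In this step and the next, probabilities refer to $g$ only. Let $w$ and $\Phi$ be given by Lemma~\ref{lem:separation}. By \eqref{eq:duhamel},
\[
 F:=\frac{\Phi(\X_{s,t})}{\norm a\norm b}=\sum_{k\ge0}\tau^kF_k(g),
\]
where
\[
 F_k(g):=\frac1{\norm a\norm b}\,\Phi\Big(a\int_{u<r_1<\dots<r_k<u+\tau}\X'_{u,r_1}\,\dd h_{r_1}\X'_{r_1,r_2}\cdots\dd h_{r_k}\X'_{r_k,u+\tau}\ b\Big).
\]
The function $F_k$ is a homogeneous polynomial of degree $k$, and $|F_k(g)|\le2^{k+1}|g|_1^k/k!$. Since $\norm{|g|_1^k}_{L^2}\le(d\ell)^k(2^kk!)^{1/2}$ and $4d\ell\le8^\ell$,
\begin{equation}\label{eq:Fk}
 \norm{\tau^kF_k(g)}_{L^2}\le2\,(8^\ell\tau)^k.
\end{equation}

Let $c$ be the coefficient of $\Pi:=\prod_{j=1}^\ell g_{j,w_j}$ in $F_\ell$. In the corresponding integral, the time ordering forces $r_j\in I_j$ for each $j$, and each $\dd\chi_j$ has mass one. Replacing the $\ell+1$ factors $\X'$ by $1$ would give $\Phi(a\,e_w\,b)/(\norm a\norm b)$. By \eqref{eq:goodprime},
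\[
 c\ge4^{-\ell}-\big((1+\tau^{1/9})^{\ell+1}-1\big)\ge\tfrac12\,4^{-\ell}.
\]

\emph{Step 3: truncation and anti-concentration.}
Let $P:=\sum_{k\le4\ell}\tau^kF_k$. By \eqref{eq:Fk},
\[
 \norm{F-P(g)}_{L^2}\le4\,(8^\ell\tau)^{4\ell+1}\le\tau^{4\ell}.
\]
The only monomial of degree at most $\ell$ that is not orthogonal to $\Pi$ is $\Pi$ itself, and $\norm\Pi_{L^2}=1$. Using \eqref{eq:Fk} for $k>\ell$, we obtain
\[
 \norm{P(g)}_{L^2}\ge\E[P(g)\,\Pi]\ge c\,\tau^\ell-4\,(8^\ell\tau)^{\ell+1}\ge\tau^{\ell+1}.
\]
Apply \eqref{eq:CW} with $K=4\ell$ and $\varepsilon=\tau^\ell$, and Chebyshev's inequality to $F-P(g)$. Since $2\tau^{3\ell}\le\varepsilon\tau^{\ell+1}$,
\[
 \Prob\big(|F|<\tau^{3\ell}\big)\le\Prob\big(|P(g)|\le2\tau^{3\ell}\big)+\Prob\big(|F-P(g)|>\tau^{3\ell}\big)\le C\ell\,\tau^{1/4}.
\]

\emph{Step 4: conclusion.}
We have $\norm{\X_{s,t}}\ge|F|\,\norm a\norm b$. Integrating the last estimate over $X'$ shows that $\norm{\X_{s,t}}\ge2^{-3\ell^4}\norm a\norm b$ outside a negligible event. Under \eqref{eq:good}, we also have $\norm{\X_{u,t}}\le2\norm b$. Together these give $\Delta(s,u,t)\le(3\ell^4+1)\log2\le3\ell^4$.
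\end{proof}

\subsection{Growth of the norm}\label{sec:growth}

In this subsection and the next, constants may also depend on $d$ and on the norms.

\begin{proposition}[Uniform growth]\label{prop:growth}
There is $\theta\in(0,1)$, depending only on $H$, such that almost surely, for every $T_0>0$,
\[
 \sup_{0\le s\le t\le T_0}\Big|\log\norm{\delta_{x^H}\X_{s,t}}-\kappa(t-s)\,x\Big|=O(x^{1-\theta}),\qquad x\to\infty.
\]
\end{proposition}

\begin{proof}
Let $v(T)$ be the standard deviation of $f(0,T)$. By Lemma~\ref{lem:angle}, the correlation of $f(0,T)$ and $f(T,2T)$ is at most $\rho<1$. Theorem~\ref{th:additive} then gives
\[
 v(2T)\le2^\beta v(T)+C\log^4(2+T),\qquad 2^\beta:=\sqrt{2+2\rho},\quad\beta\in[\tfrac12,1).
\]
Since $v$ is bounded on $[0,2]$, iteration gives $v(T)\le C(1+T)^\beta$. With \eqref{eq:mean},
\begin{equation}\label{eq:L2}
 \norm{f(0,T)-\kappa T}_{L^2}\le C(1+T)^\beta.
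\end{equation}

For $T\ge1$, divide $[0,T]$ into $J:=\lceil\sqrt T\rceil$ intervals $[t_{j-1},t_j]$ of equal length, and set
\[
 Z:=\sum_{j=1}^J\big|f(t_{j-1},t_j)-\kappa T/J\big|+2\max_{j\le J}\Xi([t_{j-1},t_j]).
\]
By \eqref{eq:L2} and Proposition~\ref{prop:decay}, $\norm Z_{L^2}\le C(T^{(1+\beta)/2}+T^{3/4})$. Subadditivity gives $f(s,t)\le\kappa(t-s)+Z$ for all $0\le s\le t\le T$. It follows that
\[
 f(s,t)\ge f(0,T)-f(0,s)-f(t,T)\ge\kappa(t-s)-|f(0,T)-\kappa T|-2Z.
\]
With $\theta:=(1-\beta)/4$, the supremum of $|f(s,t)-\kappa(t-s)|$ over $0\le s\le t\le T$ thus has $L^2$ norm at most $CT^{1-2\theta}$.

By scaling, the supremum in the statement has the same law as this one, with $T=T_0x$. It therefore exceeds $x^{1-\theta}$ with probability $O(x^{-2\theta})$. The Borel--Cantelli lemma gives the claim along $x_k:=k^{1/\theta}$. It extends to all $x$, because $\norm{\delta_{x^H}\X_{s,t}}$ is non-decreasing in $x$ and $x_{k+1}-x_k=O(x_k^{1-\theta})$. Finally, it suffices to consider integer $T_0$.
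\end{proof}

\subsection{From the norm to the levels}\label{sec:levels}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
We work on the event of Proposition~\ref{prop:growth}, where the argument is deterministic. Fix $s<t$, and set
\[
 c:=\kappa(t-s)>0,\qquad a_n:=\norm{\X^{(n)}_{s,t}},\qquad b_n:=\Gamma(nH+1)\,c^{-nH}a_n.
\]
Then $L_n(s,t)=c\,b_n^{1/(nH)}$. For some $C_0$ and all large $y$,
\[
 G(y):=\sum_{n\ge0}\frac{b_n\,y^{nH}}{\Gamma(nH+1)}\qquad\text{satisfies}\qquad|\log G(y)-y|\le C_0y^{1-\theta}.
\]
In particular $\mathcal N_{s,t}$ is infinite. Bounding the $n$-th term by $G(y)$ at $y=nH$, and using Stirling's formula, gives $\log b_n\le O(n^{1-\theta})$.

\emph{A large level in every window.} Let $\pi_y(n)$ be the $n$-th term of $G(y)$ divided by $G(y)$, so that $\pi_y$ is a probability on $\N$. For $\varepsilon=\pm y^{-\theta/2}$ and large $y$,
\[
 \sum_n\pi_y(n)\,e^{\varepsilon(nH-y)}=\frac{G(ye^\varepsilon)}{G(y)}\,e^{-\varepsilon y}\le\exp\big((1+4C_0)\,y^{1-\theta}\big).
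\]
With $C_1:=2+4C_0$, Markov's inequality shows that the window $|nH-y|\le C_1y^{1-\theta/2}$ has mass at least $1/2$. It contains at most $2y/H$ integers, so one of them satisfies $\pi_y(n)\ge H/(4y)$. Since $\Gamma(nH+1)\ge y^{nH}e^{-y}$, this level satisfies
\begin{equation}\label{eq:window}
 |nH-y|\le C_1y^{1-\theta/2},\qquad\log b_n\ge-O(y^{1-\theta}).
\end{equation}

\emph{The other levels.} By \eqref{eq:super}, $\mathcal N_{s,t}$ is closed under addition. It is therefore finitely generated, and it contains all large multiples of its greatest common divisor. Applying \eqref{eq:super} to the generators gives $\varepsilon_0>0$ such that $m!\,a_m\ge\varepsilon_0^m$ for all $m\in\mathcal N_{s,t}$.

Let $N\in\mathcal N_{s,t}$ be large, and let $n$ be given by \eqref{eq:window} for $y=NH-2C_1(NH)^{1-\theta/2}$. Then $m:=N-n$ is of exact order $N^{1-\theta/2}$. It is a large multiple of the greatest common divisor, so $m\in\mathcal N_{s,t}$. By \eqref{eq:super}, $a_N\ge a_n(\varepsilon_0/N)^m$, and hence
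\[
 \log b_N\ge\log b_n-O(m\log N)\ge-O(N^{1-\theta/2}\log N).
\]
The two bounds on $\log b_N$ prove the theorem with $\gamma=\theta/3$.
\end{proof}

\section{Proofs of the Brownian estimates}\label{sec:brownian}

We now take $H=1/2$, and write $B$ and $\B$ for Brownian motion and its signature.

\subsection{The Euclidean projective norm}

On level two, the projective norm is the nuclear norm of a matrix. Set $x\wedge y:=x\otimes y-y\otimes x$, $\Lambda:=\log d$ and $\mathsf L:=d\Lambda/\pi$. The Fourier expansion of the L\'evy area \citep{Wiktorsson} provides independent standard Gaussian vectors $\xi_k,\zeta_k\in\R^d$, independent of $B_1$, such that
\begin{equation}\label{eq:fourier}
 \B^{(2)}_{0,1}=\tfrac12B_1\otimes B_1+\frac1{2\pi}\sum_{k\ge1}\frac1k\,\xi_k\wedge\big(\zeta_k+\sqrt2B_1\big).
\end{equation}

\begin{lemma}[The area matrix]\label{lem:area}
For $1\le K\le d$, let $A^K:=(2\pi)^{-1}\sum_{k\le K}k^{-1}\xi_k\wedge\zeta_k$. For every $q\ge2$,
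\[
 \big\lVert\,\norm{\B^{(2)}_{0,1}-A^K}\,\big\rVert_{L^q}\le C_qd\,\big(1+\log(d/K)\big),\qquad\big\lVert\,|\B^{(2)}_{0,1}|_2\,\big\rVert_{L^q}\le C_qd.
\]
Moreover $\E\norm{\B^{(2)}_{0,1}}\le\mathsf L+Cd$, and \eqref{eq:decay} holds with $\alpha=2/5$ and $\norm R_{L^q}\le C_q\sqrt{\mathsf L}$.
\end{lemma}

\begin{proof}
In \eqref{eq:fourier}, the terms containing $B_1$ add up to three rank-one matrices, whose norms are $O(d)$ in $L^q$. Each term $k^{-1}\xi_k\wedge\zeta_k$ has norm at most $2|\xi_k|_2|\zeta_k|_2/k$, which is $O(d/k)$ in $L^q$ and has mean at most $2d/k$. The entries of $\sum_{k>d}k^{-1}\xi_k\wedge\zeta_k$ lie in the second Wiener chaos and have variance $O(1/d)$. Its Hilbert--Schmidt norm is therefore $O(\sqrt d)$ in $L^q$, and its nuclear norm is at most $\sqrt d$ times larger. This gives the first and third claims. The second holds because each entry of $\B^{(2)}_{0,1}$ has bounded moments.

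By scaling, $\norm{\B^{(n)}_{s,t}}^{1/n}$ has $L^q$ norm at most $C_q\sqrt{\mathsf L(t-s)}$ for $n=1,2$. The Kolmogorov criterion for rough paths \citep[Theorem~3.1]{FH} is a chaining estimate whose constants do not depend on the normed space. Applied to \eqref{eq:R}, it gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:constant}(i)]
Set $\eta:=\Lambda^{-1/2}$ and $h:=\eta/\mathsf L$, so that $dh=\pi\eta^3$. All limits are taken as $d\to\infty$.

\emph{Upper bound.} By \eqref{eq:ML} with $\alpha=2/5$, $\log(1+\sum_{n\ge3}r^n/\Gamma(n\alpha+1))\le Cr^3$ for all $r\ge0$. Hence, by \eqref{eq:mean}, scaling and Lemma~\ref{lem:area},
\[
 \kappa h\le\E f(0,h)\le\sqrt{dh}+h(\mathsf L+Cd)+Ch^{3/2}\,\E R^3\le\eta+C\eta^{3/2}.
\]
This gives $\kappa\le(1+o(1))\mathsf L$.

\emph{Lower bound.} Let $J:=\lceil\Lambda^5\rceil$, $T:=Jh$ and $K:=\lfloor d/\Lambda^6\rfloor$. For $j\le J$, let $\B_j$ be the signature over $[(j-1)h,jh]$. Let $\xi_{j,k},\zeta_{j,k}$ be the Gaussian vectors of its expansion \eqref{eq:fourier}, and set
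\[
 A_j:=\frac h{2\pi}\sum_{k\le K}\frac1k\,\xi_{j,k}\wedge\zeta_{j,k}.
\]
By Markov's inequality with $q$ large, each variable in Lemma~\ref{lem:area}, and also $|B_1|_2$, exceeds $\eta^{-1/12}$ times its $L^q$ bound with probability $o(1/J)$. After scaling, with probability $1-o(1)$ and uniformly in $j\le J$,
\begin{equation}\label{eq:blocks}
 \norm{\B_j^{(1)}}+|\B_j^{(2)}|_2+\norm{\B_j^{(2)}-A_j}+\sum_{n\ge3}\norm{\B_j^{(n)}}=O(\eta^{5/4}).
\end{equation}

Let $Z$ be the $d\times2JK$ matrix whose columns are the pairs $\xi_{j,k},\zeta_{j,k}$, $j\le J$, $k\le K$. Its entries are independent standard Gaussians and $2JK=o(d)$. The extreme singular values of such a matrix are both $(1+o(1))\sqrt d$ \citep[Theorem~II.13]{DS}. Thus $\norm{Z^\top Z/d-\mathrm{Id}}_\op=o(1)$ with probability $1-o(1)$.

Let $\Omega$ be the block diagonal matrix with $JK$ blocks $\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$. Then $A_j=ZQ_jZ^\top$, where $Q_j$ is obtained from $\Omega$ by multiplying block $(j,k)$ by $h/(2\pi k)$ and setting the blocks $(j',k)$, $j'\ne j$, to zero. Both $\operatorname{tr}(\Omega^\top Q_j)$ and the nuclear norm of $Q_j$ equal
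\[
 \frac h\pi\sum_{k\le K}\frac1k=(1+o(1))\,\frac\eta d.
\]
Set $U:=Z\Omega Z^\top/\norm Z_\op^2$, so that $\norm U_\op\le1$. Uniformly in $j$,
\begin{equation}\label{eq:align}
 \operatorname{tr}(U^\top A_j)=\frac{\operatorname{tr}\big(\Omega^\top(Z^\top Z)\,Q_j\,(Z^\top Z)\big)}{\norm Z_\op^2}=(1+o(1))\,\eta.
\end{equation}

We now use a development that depends on the sample; for $U=\mathrm{Id}$ it would be the hyperbolic development of \citet{HL}. For $x\in\R^d$, define an operator on $\R\oplus\R^d$ by
\[
 M(x):=\begin{pmatrix}0&x^\top U\\x&0\end{pmatrix},\qquad\norm{M(x)}_\op\le|x|_2.
\]
By the definition of the projective norm, $M$ extends to an algebra homomorphism with $\norm{M(a)}_\op\le\norm a$. On level two, $M(A)=\operatorname{diag}(\operatorname{tr}(U^\top A),AU)$. By \eqref{eq:blocks} and \eqref{eq:align}, there is $\varepsilon=o(1)$ such that, with probability $1-o(1)$,
\[
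 \norm{M(\B_j)-\operatorname{diag}(1+\eta,\mathrm{Id})}_\op\le\varepsilon\eta,\qquad j\le J.
\]
Suppose that $v=(v_0,v')$ satisfies $v_0\ge|v'|_2$. The first coordinate of $M(\B_j)v$ is then at least $(1+\eta-2\varepsilon\eta)v_0$, and its second has norm at most $(1+2\varepsilon\eta)v_0$. For $\varepsilon\le1/4$, the cone $\{v_0\ge|v'|_2\}$ is thus preserved. Starting from $v=(1,0)$ and using Chen's identity,
\[
 f(0,T)\ge\log\norm{M(\B_1)\cdots M(\B_J)}_\op\ge J\log(1+\eta-2\varepsilon\eta)=(1-o(1))\,\mathsf LT
\]
with probability $1-o(1)$. Since $f\ge0$, also $\E f(0,T)\ge(1-o(1))\mathsf LT$. Finally, $\mathsf LT=J\eta\ge\Lambda^{9/2}$, whereas the error in \eqref{eq:mean} is $O(\Lambda^4)$, with a constant independent of $d$. Hence $\kappa\ge(1-o(1))\mathsf L$.
\end{proof}

\subsection{The coordinate norms}

Write $\kappa_q$ for the constant of the norms $|\cdot|_q$.

\begin{proof}[Proof of Theorem~\ref{th:constant}(ii)]
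Consider the Hilbert space of series with norm $\nu(a):=(\sum_n|a^{(n)}|_2^2)^{1/2}$. In it, $Y_t:=\B_{0,t}$ solves the linear equation $\dd Y=\sum_iYe_i\,\dd B^i+\frac12\sum_iYe_ie_i\,\dd t$. With $y:=Y/\nu(Y)$, It\^o's formula gives
\[
 \dd\log\nu(Y)=\sum_i\langle y,ye_i\rangle\,\dd B^i+\Big(\frac d2+\frac12\sum_i\langle y,ye_ie_i\rangle-\sum_i\langle y,ye_i\rangle^2\Big)\dd t.
\]
The families $(ye_i)_i$ and $(ye_ie_i)_i$ are both orthonormal. Hence $\sum_i\langle y,ye_i\rangle^2\le1$ and $|\sum_i\langle y,ye_ie_i\rangle|\le\sqrt d$, so that
\[
 \big|\E\log\nu(Y_T)-dT/2\big|\le(\sqrt d/2+1)\,T.
\]
By \eqref{eq:peak}, $0\le f(0,T)-\log\nu(Y_T)\le\log(\Xi([0,T])+2)$, and the last term has mean $o(T)$. Dividing by $T$ and letting $T\to\infty$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:constant}(iii)]
On level $n$, $|x|_1\le d^{n/2}|x|_2$. Theorem~\ref{th:tail} gives $\kappa_1\le d\kappa_2$, and the upper bound follows from (ii).

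For the lower bound we use the shuffle argument of \citet[Section~2.4]{ABPR}. If $|w|=n$, then $e_w^*(\B_{0,1})^4$ is a sum of at most $4^{4n}$ coordinates of length $4n$. By the formula $\E\B_{0,1}=\exp(\frac12\sum_ie_ie_i)$ of \citet{Fawcett}, each has mean at most $2^{-2n}/(2n)!$. Summing over $w$,
\[
 \E\,|\B^{(n)}_{0,1}|_4^4\le\frac{(64d)^n}{(2n)!}.
\]
The Borel--Cantelli lemma, Stirling's formula and Theorem~\ref{th:tail} yield $\kappa_4\le2\sqrt d$. By H\"older's inequality, $|x|_2^3\le|x|_1|x|_4^2$. Therefore $\kappa_1\ge\kappa_2^3/\kappa_4^2\ge\kappa_2^3/(4d)$, and (ii) concludes.
\end{proof}

\appendix

\section{A general result on word algebra}

\begin{lemma}[Misaligned contractions]\label{lem:trace}
Let $k+m=k'+m'$ with $k\ne k'$. Let $\phi,\psi$ be functionals on levels $k,m$, and let $x,y$ be tensors of levels $k',m'$. For every $\ell\ge1$, there is a permutation $\sigma$ of $k+m$ tensor factors such that
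\[
 \sum_{|w|=\ell}(\phi\otimes e_w^*\otimes\psi)(x\otimes e_w\otimes y)=(\phi\otimes\psi)\big(\sigma(x\otimes y)\big).
\]
In particular, the modulus of the sum is at most $\norm\phi\,\norm\psi\,\norm x\,\norm y$.
\end{lemma}

\begin{proof}
Set $n:=k+\ell+m$, $j:=k'-k$, $P:=\{k+1,\dots,k+\ell\}$ and $P':=P+j$. For a word $v$ of length $n$, write $v\setminus P$ for the word obtained by deleting the positions in $P$. In coordinates, the left-hand side is
\[
 \sum_v(\phi\otimes\psi)(e_{v\setminus P})\ e^*_{v\setminus P'}(x\otimes y),
\]
where the sum runs over the words $v$ such that $v_i=v_{i+j}$ for all $i\in P$.

Draw an arrow from $i$ to $i+j$ for each $i\in P$. Since $j\ne0$, there is no cycle, and the arrows split $\{1,\dots,n\}$ into directed paths, some of them single points. The words in the sum are those that are constant on each path. Each path has exactly one position outside $P$, its end, and exactly one position outside $P'$, its start. Thus $v\mapsto v\setminus P$ and $v\mapsto v\setminus P'$ are both bijections onto the words of length $k+m$, and they differ by a fixed permutation of positions. This proves the identity, and the bound follows from Definition~\ref{def:norms}.
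\end{proof}

\section{Additional proofs}

We use the spectral formula
\begin{equation}\label{eq:spectral}
 \operatorname{Var}\Big(\int\varphi\,\dd X^1\Big)=c_H\int_\R|\widehat\varphi(\xi)|^2\,|\xi|^{1-2H}\,\dd\xi,
\end{equation}
valid for step functions $\varphi$, with a constant $c_H>0$.

\begin{lemma}[Extracting independent increments]\label{lem:split}
Let $\chi$ be a fixed smooth non-decreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $u\ge0$, $\tau=2^{-\ell^3}$ and $\chi_j(r):=\chi(\ell(r-u)/\tau-j+1)$ for $1\le j\le\ell$. If $\ell\ge\ell_0(H)$, then $X$ has the law of $X'+\tau\sum_{j,i}g_{j,i}\chi_je_i$, where $X'$ is a continuous Gaussian process and $g$ is a standard Gaussian vector independent of $X'$.
\end{lemma}

\begin{proof}
The integral $\int|\widehat{\chi'}(\xi)|^2|\xi|^{2H-1}\dd\xi$ is finite, because $\chi'$ is smooth with compact support and $H>0$. By Plancherel's identity, the Cauchy--Schwarz inequality and \eqref{eq:spectral},
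\[
 \tau^2\sum_{j=1}^\ell\Big(\int\varphi\,\dd\chi_j\Big)^2\le C\ell\,\tau^2(\tau/\ell)^{-2H}\operatorname{Var}\Big(\int\varphi\,\dd X^1\Big).
\]
Since $H<1$, the prefactor is at most one for large $\ell$. Subtracting $\tau^2\sum_j\chi_j(r)\chi_j(r')$ from the covariance of $X^1$ therefore leaves a non-negative definite kernel. Let $X'$ have independent centred Gaussian components with this covariance. Its increments have smaller variance than those of $X$, so it has a continuous version.
\end{proof}

\begin{lemma}[Correlation of past and future]\label{lem:angle}
There is $\rho\in[0,1)$, depending only on $H$, with the following property. For every $T>0$, any two square-integrable functions of the increments of $X$ in $[0,T]$ and in $[T,2T]$, respectively, have correlation at most $\rho$.
\end{lemma}

\begin{proof}
Since $|1-2H|<1$, the Hilbert transform is bounded on $L^2(|\xi|^{1-2H}\dd\xi)$ \citep{HMW}. Up to a modulation, multiplication of $\varphi$ by $\mathbf 1_{[T,\infty)}$ acts on $\widehat\varphi$ as a linear combination of the identity and the Hilbert transform. By \eqref{eq:spectral}, there is thus $M\ge1$, depending only on $H$, such that
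\[
 \norm{Y_+}_{L^2}\le M\norm{Y_++Y_-}_{L^2}
\]
for all linear combinations $Y_-$ and $Y_+$ of increments before and after $T$. This extends from one component to $d$ by independence. Minimising over the multiples of $Y_-$ shows that the correlation of $Y_-$ and $Y_+$ is at most $\rho:=(1-M^{-2})^{1/2}$. For two Gaussian subspaces, the maximal correlation of arbitrary square-integrable functionals equals that of linear ones \citep[Theorem~10.11]{Janson}, which concludes.
\end{proof}

\end{document}
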